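# An elementary proof that CPM-LDPC codes attain the factorial distance bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasai proved that an explicit $J\times L$ array of circulant permutation matrices (CPMs) defines a code of minimum distance $(J+1)!$ for every lift size above an explicit threshold. The proof reduces the problem to a theorem of Draisma, Kahle and Wiersig, which is proved by algebraic geometry. We give a one-page proof that uses no outside result: a short codeword gives a set of lines in the plane, and we count the lines by induction. The same argument halves the threshold, determines the stopping distance, and gives explicit arrays with lift size $O_J(L^{2J-2})$.

## 1. Introduction

Fix integers $2\le J<L$ and put $U=(J+1)!$. Let $E=(e_{j\ell})$ be an integer matrix, indexed by $0\le j<J$ and $0\le \ell<L$, and let $P\ge2$ be an integer, the *lift size*.

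The *nodes* are the pairs $(\ell,t)$ with $t\in\mathbb Z/P\mathbb Z$. In each row $j$, the node $(\ell,t)$ lies on the *check* $(j,\,t+e_{j\ell})$. The binary code $C_P(E)$ consists of the indicator vectors of the sets of nodes that meet every check an even number of times. Its minimum distance is denoted $d_{\min}$.

A *stopping set* is a nonempty set of nodes that meets no check exactly once. Let $d_{\rm stop}$ be the least size of a stopping set. The support of a nonzero codeword is a stopping set, so $d_{\rm stop}\le d_{\min}$.

### Previous results

MacKay and Davey [4] gave the bound $d_{\min}\le U$; see also [7, Corollary 9]. Computer searches showed that it is attained for particular parameters (see the references in [3]). Kasai proved that it is attained for all $J$ and $L$.

**Theorem (Kasai [3]).** *Let*
$$e_{j\ell}=U^{jL+\ell},\qquad R=U^{(J-1)L}\,(U^{L-1}-1).\tag{1}$$
*Then $d_{\min}=U$ for every integer $P>(U-2)R$.*

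To my knowledge, the proof in [3] is the only previous one. It has three stages.

1. A graph is built on the support of a short codeword. A spanning tree and an analysis of fundamental cycles turn the codeword into a vector of Laurent polynomials in $JL$ variables.
2. This vector is converted into one polynomial, which is shown to vanish on all $(J+1)\times L$ matrices of rank at most $J$ over $\overline{\mathbb F}_2$.
3. By a theorem of Draisma, Kahle and Wiersig [2, Theorem 3.1], such a polynomial has at least $(J+1)!$ terms. Their proof uses very general subspaces, orbit closures in Grassmannians and Borel's fixed point theorem.

Kasai also showed that uniformly random exponents give $d_{\min}=U$ with probability $1-O_{J,L}(1/P)$. For stopping sets, Achlioptas, Hassani, Liu and Urbanke [1] gave the high-probability lower bound $3^J/\sqrt{2J}$ in the convolutional version of this random ensemble.

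### What is new

We replace all three stages by a direct count. It uses only the following properties of the matrix (1). The matrix has the product form $e_{j\ell}=x_ja_\ell$, with integer factors, and for some integer $Q\ge2$:

* **(A)** the differences $a_\ell-a_m$, over ordered pairs with $\ell\ne m$, are nonzero and pairwise distinct modulo $Q$;
* **(B)** $x_0,\dots,x_{J-1}$ are distinct and nonnegative, and $x_{j+1}$ is a multiple of $Qx_j$ for $0\le j<J-1$.

**Theorem 1.** *Let $e_{j\ell}=x_ja_\ell$ satisfy (A) and (B), and let $R$ be the largest difference between two entries in the same row of $E$. Then for every integer $P>\frac12(U-2)R$,*
$$d_{\min}=d_{\rm stop}=U .$$

**Theorem 1 contains Kasai's theorem.** Take $Q=U^L$, $x_j=Q^j$ and $a_\ell=U^\ell$. This gives the matrix and the value of $R$ in (1), and (B) is clear. The $a_\ell$ are distinct and lie in $(0,Q)$, so their differences are nonzero modulo $Q$. Suppose $a_\ell-a_m\equiv a_{\ell'}-a_{m'}\pmod Q$ with $\ell\neq m$. Then $U^\ell+U^{m'}=U^{\ell'}+U^m$, because the two sides are congruent and lie in $(0,Q)$. Uniqueness of base-$U$ expansions gives $\ell=\ell'$ and $m=m'$. So (A) holds.

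Section 2 is the complete proof of Theorem 1. Section 3 gives further consequences and is not needed for it.

### Sources of ideas

The recursion "$J+1$ classes of size at least $J!$" has the same shape as the induction in [2]. There the hard part is the factor $J+1$ [2, Proposition 2.1]. Here that factor comes from convexity and (A).

Lemma 2 is a familiar kind of extremal observation, close to the one behind zigzag decoding [8]. Product exponent matrices and Sidon conditions such as (A) are standard in the study of the girth of array codes [5]. The codeword used for the upper bound is that of [4].

## 2. The proof

A *line* is a function $f(x)=ax+t$ with $a,t\in\mathbb Z$. Call a set $F$ of lines **closed at $x$** if for every $f\in F$ there is a $g\in F$ with $g\ne f$ and $g(x)=f(x)$. Two distinct lines that meet have different slopes.

**Lemma 2.** *A finite nonempty set of lines that is closed at $k$ distinct points has at least $k+1$ distinct slopes.*

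*Proof.* The upper envelope $\max_f f(x)$ is convex and piecewise linear, and each of its slopes is the slope of a line in the set. At each of the $k$ points, the maximum is attained by two lines of different slopes. So the slope of the envelope strictly increases at each of these points. ∎

**Lemma 3.** *Let $J\ge1$ and assume (A) and (B). Let $F$ be a finite nonempty set of lines with slopes among the $a_\ell$. If $F$ is closed at $x_0,\dots,x_{J-1}$, then $|F|\ge(J+1)!$.*

*Proof.* We use induction on $J$. For $J=1$, a closed set has at least two lines. Let $J\ge2$. Then $x_0\neq0$, since otherwise (B) would force $x_1=x_0$.

Partition $F$ into nonempty classes according to $f(0)$ modulo $Qx_0$. For $j\ge1$, (B) gives $f(x_j)\equiv f(0)\pmod{Qx_0}$, so lines that meet at $x_j$ belong to the same class. Each class is therefore closed at $x_1,\dots,x_{J-1}$. It has at least $J!$ lines by induction, and at least $J$ slopes by Lemma 2.

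Fix one class, with residue $r$, and choose $J$ lines in it with distinct slopes. Each chosen line $f$, of slope $a$, meets at $x_0$ a line $g\in F$ of some slope $b\ne a$. Then
$$g(0)=f(0)+(a-b)x_0\equiv r+(a-b)x_0\pmod{Qx_0}.$$
The $J$ pairs $(a,b)$ are distinct. By (A), these $J$ residues differ from each other and from $r$. Hence there are at least $J+1$ classes, and $|F|\ge(J+1)\cdot J!$. ∎

### Proof of Theorem 1

**Lower bound.** Suppose $S$ is a stopping set with $|S|<U$. It meets $n\le|S|/2$ checks in row $0$. Since $U$ is even, $n\le(U-2)/2$, and so $P>nR$.

The positions of these $n$ checks divide the circle $\mathbb Z/P\mathbb Z$ into $n$ arcs of total length $P$. One arc is longer than $R$. Cutting the circle in that arc gives integer representatives of the $n$ positions, any two of which differ by less than $P-R$.

For $u=(\ell,t)\in S$, let $s_u$ be the representative of $t+e_{0\ell}$, and define the line
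$$f_u(x)=s_u+a_\ell\,(x-x_0).$$
Modulo $P$ we have $f_u(0)\equiv t$ and $f_u(x_j)\equiv t+e_{j\ell}$. The slope determines $\ell$, so distinct nodes give distinct lines.

If $u=(\ell,t)$ and $v=(m,t')$ in $S$ share a check in row $j$, then $f_u(x_j)\equiv f_v(x_j)\pmod P$. Also, since $|x_j-x_0|\le\max_i x_i$,
$$|f_u(x_j)-f_v(x_j)|\le|s_u-s_v|+|a_\ell-a_m|\,|x_j-x_0|<(P-R)+R=P .$$
Hence $f_u(x_j)=f_v(x_j)$. The set $\{f_u:u\in S\}$ is thus closed at every $x_j$ and has fewer than $U$ lines, contradicting Lemma 3. Therefore $d_{\min}\ge d_{\rm stop}\ge U$.

**Upper bound.** For each permutation $\sigma$ of $\{0,\dots,J\}$, define the node
$$v_\sigma=\Bigl(\sigma(J),\ \sum_{i<J}e_{i,\sigma(i)}\Bigr).$$
Fix a row $j$, and let $\sigma'$ be $\sigma$ with the values at $j$ and $J$ exchanged. The nodes $v_\sigma$ and $v_{\sigma'}$ have different first coordinates, and both lie on the row-$j$ check at position
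$$e_{j,\sigma(j)}+e_{j,\sigma(J)}+\sum_{i<J,\ i\ne j}e_{i,\sigma(i)} .$$
So the $v_\sigma$ form a stopping set. Since $d_{\rm stop}\ge U$, all $U$ of them are distinct. The exchange $\sigma\leftrightarrow\sigma'$ then pairs off the nodes $v_\sigma$ on each check of row $j$. Hence they are the support of a codeword of weight $U$. ∎

## 3. Further consequences

### 3.1 Smaller lift sizes

For fixed $J$, the explicit threshold in [3] is exponential in $L$, and the threshold from its random construction has order $L^{(J+1)!-2}$. Theorem 1 allows much smaller exponents.

**Corollary 4.** *For all $2\le J<L$ there is an explicit integer matrix $E$ such that $d_{\min}=d_{\rm stop}=U$ for every integer $P\ge\frac12U(2L)^{2J-2}$.*

*Proof.* For every prime power $q$, Singer [6] constructed $q+1$ residues modulo $Q=q^2+q+1$ whose differences represent each nonzero residue exactly once. Take $q$ to be a power of two with $L-1\le q<2(L-1)$, so that $Q<(2L)^2$.

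Let $a_0,\dots,a_{L-1}\in[0,Q)$ represent $L$ of Singer's residues, and put
$$(x_0,\dots,x_{J-1})=(1,Q,\dots,Q^{J-2},0).$$
Then (A) and (B) hold, and $R<Q^{J-1}<(2L)^{2J-2}$. Apply Theorem 1. ∎

For example, the positive differences of $0,2,7,8,11$ are $1,\dots,9$ and $11$, so these five numbers satisfy (A) with $Q=21$. By Theorem 1, the $4\times5$ matrix
$$E=(1,\,21,\,441,\,0)^{\mathsf T}\,(0,\,2,\,7,\,8,\,11)$$
gives minimum distance $120$ for every $P>59\cdot441\cdot11=286\,209$. The threshold in [3] for $J=4$, $L=5$ is about $3.8\times10^{41}$.

### 3.2 Random exponents

Lemma 3 also gives Kasai's second result, with the same constant, and extends it to stopping sets. The union bound follows [3], with Lemma 3 in place of the algebraic input.

**Corollary 5.** *Choose the entries of $E$ independently and uniformly from $\mathbb Z/P\mathbb Z$. Then $d_{\min}=d_{\rm stop}=U$ with probability $1-O_{J,L}(1/P)$. Moreover,*
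$$\Pr[d_{\min}<U]\le\frac1P\sum_{\substack{2\le w<U\\ w\text{ even}}}wL^w\bigl((w-1)!!\bigr)^J.\tag{2}$$

*Proof.* A *pattern* is a multigraph on $\{1,\dots,w\}$, where $2\le w<U$, with vertex labels $\ell_u\in\{0,\dots,L-1\}$ and edge colours in $\{0,\dots,J-1\}$. We require that adjacent vertices have different labels, that parallel edges have different colours, and that every vertex lies on an edge of every colour. The number of patterns depends only on $J$ and $L$.

To each edge $uv$ of colour $j$ attach the equation
$$t_v-t_u=e_{j\ell_u}-e_{j\ell_v}.\tag{3}$$
A stopping set of size $w<U$ gives a pattern for which (3) is solvable modulo $P$: join two of its nodes in colour $j$ when they share a check in row $j$.

Fix a pattern. Over $\mathbb Z$ or $\mathbb Z/P\mathbb Z$, the system (3) is solvable exactly when its right sides sum to zero around every cycle, including cycles of length two. Each cycle sum is a linear form in the $e_{j\ell}$, with integer coefficients of absolute value at most $w$.

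Suppose all these forms were identically zero. Then (3) would have an integer solution for the matrix $e_{j\ell}=x_ja_\ell$ of (1). Adjacent vertices have different labels, so the lines $a_{\ell_u}x+t_u$ would form a set closed at every $x_j$. It would have at most $w<U$ elements, contradicting Lemma 3.

So some cycle sum has a nonzero coefficient $c$ at some entry of $E$. Once the other entries are fixed, at most $|c|\le w$ values of that entry make the sum vanish modulo $P$. Thus (3) is solvable modulo $P$ with probability at most $w/P$.

Summing over patterns gives $\Pr[d_{\rm stop}<U]=O_{J,L}(1/P)$. The upper-bound argument in Section 2 applies to every $E$ with $d_{\rm stop}\ge U$, and gives $d_{\min}=d_{\rm stop}=U$.

For the support of a codeword, we may instead pair off the nodes on each check. This gives a pattern in which every colour is a perfect matching. There are at most $L^w((w-1)!!)^J$ such patterns for each even $w$, which proves (2). ∎

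### 3.3 The polynomial term count

The algebraic bound on which the original proof rests, the lower bound in [3, Lemma A.1], itself follows from Lemma 3 over any field.

Let $c_0,\dots,c_{L-1}$ be Laurent polynomials in independent variables $z_{j\ell}$, not all zero, with $\sum_\ell z_{j\ell}c_\ell=0$ for every $j$. With $e_{j\ell}=x_ja_\ell$ as in (1), send each monomial $\prod_{i,m} z_{im}^{r_{im}}$ of $c_\ell$ to the line
$$a_\ell x+\sum_{i,m}r_{im}e_{im}.$$
Every monomial of $z_{j\ell}c_\ell$ also occurs in $z_{j\ell'}c_{\ell'}$ for some $\ell'\ne\ell$. The resulting set of lines is therefore closed at every $x_j$. By Lemma 3, the $c_\ell$ have at least $(J+1)!$ terms in total.
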